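\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\sq}[1]{|\!|\!| #1|\!|\!|}
\newcommand{\bv}{\mathbf v}
\newcommand{\bB}{\mathbf B}
\newcommand{\bX}{\mathbf X}

\title{Invariance principles for random walks in non-reversible random environment on resistance spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
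A random walk in random environment on a tree is reversible, so its scaling limit can be read off from the convergence of a resistance metric. On a graph with cycles, an independent environment destroys reversibility, and this method is no longer available.

We prove an invariance principle for such walks. The networks may converge to any compact resistance space, provided that their edges shrink and their balls obey a polynomial volume lower bound. The jump rates are independent weak perturbations of the conductances, with arbitrary bounded laws. We show that, after a deterministic correction of the rates which is much smaller than their fluctuations, the walk converges to a diffusion with white noise drift. The limit is a function of the noise. It depends neither on the approximating networks nor on the laws of the rates.

On a tree the limit is a Brownian motion in a Gaussian potential, whereas on the Sierpi\'nski gasket or carpet it is almost surely non-reversible. An example shows that the correction cannot be omitted, even for symmetric Bernoulli disorder.
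\end{abstract}

\section{Introduction}

Reversible random walks on low-dimensional graphs converge when their resistance metrics and speed measures do \cite{ALW,Cro}. Andriopoulos \cite{And} applied this principle to random walks in random environment on trees. He recovered Seignourel's theorem \cite{Sei} that Sina\u{\i}'s walk in a weak environment converges to the Brox diffusion \cite{Brox}, and he obtained Brownian motions in Gaussian potentials on the continuum random tree. The argument rests on the fact that every environment on a tree derives from a potential.

Many graphs of interest, such as fractal graphs and critical percolation clusters, have cycles. On these, independent jump rates produce a walk with no potential and no explicit invariant measure. Juh\'asz \cite{Juh} argued heuristically and numerically that such disorder is relevant whenever the resistance grows polynomially. One therefore expects weak disorder to lead to a diffusion with formal generator
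\begin{equation}\label{formal}
\Delta+\sigma\,W\cdot\nabla ,
\end{equation}
where $W$ is a white noise vector field. The existing theory does not cover this. The approximation theorems of Hinz and Meinert \cite{HM} and Ito \cite{Ito} on resistance spaces concern drifts of finite energy. The constructions of diffusions with distributional drift in \cite{CC,DD} are Euclidean. The renormalisation arguments of \cite{BK,SZ} use the symmetries of $\mathbb Z^d$ or $\mathbb R^d$, in dimensions $d\ge3$ where the disorder disappears in the limit. For renormalisation on fractals, the closest work we know is the Wick-ordered stochastic quantisation of \cite{CY}.

In this article we construct \eqref{formal} and prove that it is universal. We use no symmetry, self-similarity or volume doubling, and no exactly solvable law such as the Dirichlet law of \cite{Sab}.

Let $(V_n,E_n)$ be finite connected graphs. Each edge appears in $E_n$ with both orientations. We write $e=(e^-,e^+)$ and $\nabla_ef=f(e^+)-f(e^-)$. The edges carry symmetric conductances $c_e>0$, with energy $\cE_n(f,g)=\frac12\sum_e c_e\nabla_ef\nabla_eg$ and effective resistance $R_n$. Let $\mu_n$ be a probability measure on $V_n$. Fix constants $\kappa,M\ge1$ and $c_0,\sigma>0$.

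\begin{assum}\label{A1}
\textup{(i)} $(V_n,R_n,\mu_n)$ converges in the Gromov--Hausdorff--Prokhorov sense to a compact space $(K,R,\mu)$ with more than one point.

\textup{(ii)} $\mu_n(B(x,r))\ge c_0r^\kappa$ for all $n$, all $x\in V_n$ and all $r\in(0,1]$.

\textup{(iii)} $a_n:=\min_e c_e\to\infty$, and $|V_n|\le a_n^\kappa$.
\end{assum}

We embed all these spaces isometrically in one compact space, in which $V_n\to K$ and $\mu_n\to\mu$. The basic case is $c_e=a_n$, where $a_n$ is the resistance scale of the unweighted graph. A volume exponent $\kappa$ corresponds to the spectral dimension $2\kappa/(1+\kappa)$, so the whole range below two is allowed.

\begin{assum}\label{A2}
For each $n$, the variables $(\zeta_e)_{e\in E_n}$ are independent, with $\E\zeta_e=0$, $\E\zeta_e^2=1$ and $|\zeta_e|\le M$. Their laws may depend on $e$ and $n$.
\end{assum}

Given deterministic numbers $b_e>0$, the walk jumps along $e$ at rate $q_e/\mu_n(e^-)$, where
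\begin{equation}\label{rates}
q_e=b_e\Big(c_e+\sigma\sqrt{c_e/2}\;\zeta_e\Big).
\end{equation}
Let $P^n_x$ be its quenched law. On a path this is the scaling of \cite{Sei}. There, a change of order $1/c_e$ in $b_e$ alters the limit, so a centring condition is needed. Sina\u{\i}'s condition is stated in terms of the potential, and we replace it by a condition on the mean flow.

Start the walk from $\mu_n$ and stop it at an independent exponential time of rate $\lambda$. Write its quenched final distribution as $\pi\mu_n$. Then $z_e:=\pi(e^-)q_e$ is $\lambda$ times the quenched expected number of crossings of $e$. If $q=c$, then $\pi=1$ and $z=c$.

\begin{definition}[centring]
We call $(b_e)$ a $\lambda$-centring if
\[
\E z_e=c_e\quad\text{for all }e\in E_n,\qquad\text{and}\qquad \PP\big(\tfrac12\le\pi\le2\text{ on }V_n\big)\ge\tfrac12 .
\]
\end{definition}

Let $H$ be the Hilbert space of one-forms on $K$ (see Section \ref{top}), and let $W$ be a white noise on $H$, that is, an isonormal Gaussian process. Its discrete counterpart is $W_n(\theta)=\sum_e\theta_e\zeta_e$.

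\begin{theorem}\label{main}
There is $\lambda_0=\lambda_0(\kappa,c_0,\sigma,M)$ such that, under Assumptions \ref{A1} and \ref{A2}, the following holds for every $\lambda\ge\lambda_0$.
\begin{enumerate}
\item[(a)] For all large $n$ a $\lambda$-centring exists, and every $\lambda$-centring satisfies $|b_e-1|\le C/c_e$.
\item[(b)] There is a conservative Feller diffusion $(P^W_x)_{x\in K}$, which is a measurable function of $W$, such that for all choices of $\lambda$-centrings and all $x_n\to x$,
\[
(W_n,P^n_{x_n})\xrightarrow{(d)}(W,P^W_x).
\]
The function $W\mapsto P^W$ is determined by $(K,R,\mu)$, $\sigma$ and $\lambda$. It is the same for all approximating networks, all laws of the $\zeta_e$ and all centrings.
\end{enumerate}
\end{theorem}

The quenched laws converge as random probability measures on Skorohod space, so the annealed laws converge as well. The noises converge in the sense of finite-dimensional distributions, tested on convergent sequences of one-forms. The strength $\sigma$ is not required to be small.

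Our second result describes the limit. Let $\Gamma$ denote the energy measure on $K$.

\begin{theorem}\label{props}
\begin{enumerate}
\item[(a)] The law of the transition semigroup of $P^W$ has no atoms.
\item[(b)] Suppose that the graphs are trees. Then $P^W$ is the symmetric diffusion with Dirichlet form $\int\ee^{\sigma\phi+d}\,\mathrm d\Gamma(f,g)$ on $L^2(\ee^{\sigma\phi+d}\mu)$. Here $\phi$ is the Gaussian free field on $K$ and $d$ is a deterministic continuous function.
\item[(c)] Suppose that some continuous map from $K$ to the circle is not null-homotopic. Then $P^W$ is almost surely not reversible.
\end{enumerate}
\end{theorem}

Part (b) gives diffusions of the kind found in \cite{And}. Part (c) shows that in general the limit lies outside the class treated in \cite{Cro}.

On a tree, the potential is centred as soon as the $\zeta_e$ are identically distributed. In the presence of cycles, even symmetric disorder can create a macroscopic current.

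\begin{theorem}\label{ratchet}
There are networks satisfying Assumption \ref{A1}, with $K$ an interval, that have the following property. Take $b\equiv1$ and let the $\zeta_e$ be independent uniform signs. Fix $\delta>0$, and start the walk at points converging to an interior point of $K$. Then, with probability tending to one, it reaches the right endpoint before moving a distance $\delta$ to the left of its starting point.
\end{theorem}

\begin{remark}
Assumption \ref{A1} holds for the usual approximations of the Sierpi\'nski gasket, and at least along subsequences for those of the planar carpet; see \cite{Cro,Kig}.

Random networks can be treated too. For large $n$, condition (ii) holds with exponent $\kappa+1$ and a constant depending only on $(K,R,\mu)$ and $\kappa$: use (ii) for $r\le c_0$ and (i) for $r\ge c_0$. So $\lambda_0$ may be taken to depend on the limit space instead of $c_0$. By Skorohod's representation, Theorem \ref{main} then applies to random networks that converge in law and have tight $1/c_0$. It does so on the event $\{\lambda_0(K)\le\lambda\}$, whose probability tends to one as $\lambda\to\infty$. For convergence and volume bounds for critical Galton--Watson trees and critical random graphs, see \cite[Section 8]{Noda}.
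\end{remark}

\begin{remark}
The parameter $\lambda$ is a renormalisation scale. We do not compare the limits for different values of $\lambda$, and we do not determine the networks on which $b\equiv1$ suffices.
\end{remark}

The proof does not expand in the disorder. It has three steps.

First, the pairs $(\pi,z)$ form a convex set, which is the observation behind Kalikow's auxiliary walk \cite{Kal}. We combine this with Talagrand's convex distance inequality to bound $\log\pi$ like a Gaussian free field. Brouwer's theorem then produces a centring.

Second, we weight the generator by $\pi$. The antisymmetric part $A$ of the resulting form has mean zero. Its derivative in the noise is a small linear function of $A$ plus a commutator, and this bounds $A$ in a Schatten class. Such commutators appear in the Fredholm modules of \cite{IRT}.

Third, we show that every limit point is a Wiener functional with a prescribed mean and a prescribed Malliavin derivative, and that these data determine it. The idea of fixing the mean by renormalisation and controlling the rest by a Poincar\'e inequality comes from \cite{HS,LOTT}, and its use for uniqueness from \cite{Tem}. In those works it is applied to each term of an expansion. Here it is applied to the operator itself.

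Section \ref{prelim} contains the analytic estimates and the inequalities that we quote. Section \ref{top} treats the convergence of functions and one-forms. Section \ref{rwre} gives deterministic identities for a change of rates, and Section \ref{centre} proves Theorem \ref{main}(a) and the a priori bounds. Section \ref{limit} proves Theorem \ref{main}(b), and Section \ref{examples} proves Theorems \ref{props} and \ref{ratchet}.

\section{Preliminaries}\label{prelim}

Constants $C$ and $C_k$ depend only on $\kappa,c_0,\sigma,M$ (and $k$), never on $\lambda$ or $n$. We increase $\lambda_0$ finitely many times, and we take $n$ large depending on $\lambda$. The index $n$ is dropped when a single network is considered. Fix an even integer $p>2\kappa(1+\kappa)$, and let $\|\cdot\|_p$ be the norm of the Schatten class $S_p$. We write $\|\cdot\|_{\psi_2}$ for the subgaussian norm of a random variable.

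\subsection{Calculus on a network}

Put $m=\lambda\mu$. Let $F$ be the space of functions on $V$ with inner product $\ip{f,g}=\cE(f,g)+m(fg)$. A bilinear form $X$ on $F$ is identified with an operator through $X(f,g)=\ip{Xf,g}$.

Let $H=\ell^2(E)$ and $D_ef=\sqrt{c_e/2}\,\nabla_ef$, so that $\|Df\|^2=\cE(f,f)$. If $\iota:F\to L^2(m)$ is the inclusion, then $D^*D+\iota^*\iota=1$. A function $g$ acts on $H$ through $g^\pm_e=g(e^\pm)$ or through $\bar g=(g^++g^-)/2$, and
\begin{equation}\label{leib}
D(fg)=\bar gDf+\bar fDg=g^+Df+f^-Dg .
\end{equation}

Define $\gamma_x\in F$ by $\ip{f,\gamma_x}=f(x)$. Then $\|\gamma_x-\gamma_y\|^2\le R(x,y)$. Comparing $f(x)$ with the average of $f$ on $B(x,r)$ gives $\|\gamma_x\|^2\le r+(\lambda c_0r^\kappa)^{-1}$. Hence every orthonormal basis $(f_i)$ of $F$ satisfies
\begin{equation}\label{eps}
\sum_if_i(x)^2=\|\gamma_x\|^2\le\eps^2:=(1+c_0^{-1})\lambda^{-1/(1+\kappa)} .
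\end{equation}
We assume that $\eps\le\frac12$.

For $r\in(0,1]$ choose a maximal $r$-separated set. It has at most $Cr^{-\kappa}$ points. Let $F^r$ be the ideal of functions that vanish on it. Every orthonormal basis $(f_i)$ of $F^r$ satisfies
\begin{equation}\label{net}
\sum_if_i(x)^2\le r .
\end{equation}

The covering numbers of the metric $\|\gamma_x-\gamma_y\|$ at scale $t$ are at most $Ct^{-2\kappa}$. So Dudley's bound gives the following. If $\|X_x\|_{\psi_2}\le L\eps$ and $\|X_x-X_y\|_{\psi_2}\le L\|\gamma_x-\gamma_y\|$ for all $x,y$, then
\begin{equation}\label{dudley}
\big\|\sup_x|X_x|\big\|_{\psi_2}\le CL\sqrt\eps,\qquad \E\sup_{R(x,y)\le r}|X_x-X_y|\le CLr^{1/4}.
\end{equation}

Let $\bX(y)$ be an operator that depends linearly on a vector $y$ in a Hilbert space with orthonormal basis $(y_j)$. Define the square function norm
\[
\sq{\bX}=\Big\|\Big(\sum_j\bX(y_j)^*\bX(y_j)\Big)^{1/2}\Big\|_p .
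\]
For forms on $F$, this is the $S_p$ norm of the map $f\mapsto(\bX(y_j)(f,f_i))_{i,j}\in\ell^2$. It does not depend on the bases. Moreover $\|\bX(y)\|_p\le\sq{\bX}\,\|y\|$, and $\sq{\bX\circ N}\le\|N\|\,\sq{\bX}$ for every bounded operator $N$. Finally, put
\[
P(f,g)=D^*(\bar gDf),\qquad T(f,g)=\bar gDf-DP(f,g)=(1-DD^*)(\bar gDf).
\]

\begin{lemma}\label{square}
Each expression below is regarded as a form in $(f,g)$ that depends linearly on $y$.
\begin{enumerate}
\item[(a)] For $\phi\in F$ we have $\sum_{i,j}\ip{\phi,f_if_j}^2\le4\eps^2\|\phi\|^2$. Consequently $\|fg\|\le2\eps\|f\|\|g\|$, and $\sq{\ip{Yf,yg}}\le2\eps\|Y\|_p$ for every operator $Y$ on $F$.
\item[(b)] $\sq{\ip{YP(f,g),y}}\le\eps\|Y\|_p$ for every operator $Y$ from $F$ to a Hilbert space.
\item[(c)] There is $\tau=\tau(\lambda,\kappa,c_0)\ge\eps$, tending to $0$ as $\lambda\to\infty$, that bounds the norm $\sq{\cdot}$ of each of
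\[
m(fgy),\quad m(P(f,g)y)\quad(y\in L^2(m));\qquad \ip{\nabla g\,Df,y},\quad\ip{T(f,g),y}\quad(y\in H).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{leib},
\[
\ip{\phi,f_if_j}=\big[\ip{\bar f_iD\phi,Df_j}+m(\phi f_if_j)\big]+\ip{\bar f_jD\phi,Df_i}.
\]
For the bracket, apply Bessel's inequality in $j$ and then \eqref{eps} in $i$. The sum of its squares is at most $\eps^2\|\phi\|^2$. The last term is treated in the same way, with $i$ and $j$ exchanged.

(b) We have $\sum_i\|YP(f,f_i)\|^2=\ip{Df,\sum_i\bar f_iN\bar f_iDf}$, where $N=DY^*YD^*$. By \eqref{eps}, the map $N\mapsto\sum_i\bar f_iN\bar f_i$ has norm at most $\eps^2$ on bounded operators. By duality the same holds on $S_1$, and by interpolation on $S_{p/2}$.

(c) We have $\|\iota\|\le1$ and $\|\iota\|_2^2=\int\|\gamma_x\|^2\,\mathrm dm\le\lambda$. Hence $\|\iota\|_p\le\lambda^{1/p}$. By \eqref{eps} and by (b) respectively, the first two norms are at most $\eps\|\iota\|_p$. This tends to $0$ because $p>2(1+\kappa)$.

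Since $\sum_i(\nabla_ef_i)^2\le R(e^-,e^+)\le1/a_n$, the third norm is at most $a_n^{-1/2}|V_n|^{1/p}$. This is less than $\eps$ for large $n$.

For the fourth, let $\mathcal Tf=(T(f,f_i))_i$. As $0\le1-DD^*\le1$, we have $\|\mathcal T\|\le\eps$. Also $(1-DD^*)D=D\iota^*\iota$, so \eqref{leib} gives
\[
\|T(f,g)\|\le\|\iota(fg)\|+\|\bar fDg\|\le2\|f\|_\infty\|g\| .
\]
Choose the basis so that all but $Cr^{-\kappa}$ of its elements lie in $F^r$. Use \eqref{net} for these elements and the last bound for the others. For $f\in F^t$ and $r=t^{1/(1+\kappa)}$ we get
\[
\|\mathcal Tf\|^2\le(r+Cr^{-\kappa}t)\|f\|^2\le Ct^{1/(1+\kappa)}\|f\|^2 .
\]
The codimension of $F^t$ is at most $Ct^{-\kappa}$. So the $j$-th singular value of $\mathcal T$ is at most $\min(\eps,Cj^{-1/(2\kappa(1+\kappa))})$. The $\ell^p$ norm of this bound tends to $0$ with $\eps$, by dominated convergence.
\end{proof}

\subsection{Concentration inequalities}

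We quote three results. In the first two, $\zeta=(\zeta_e)$ is a finite family of independent variables.

\emph{Talagrand's inequality} \cite[Theorem 4.1.1]{Tal}. For a set $\mathcal D$ of configurations, let
\[
\Theta(\zeta)^2=\min_\nu\sum_e\nu(\zeta'_e\ne\zeta_e)^2,
\]
where $\nu$ ranges over the finitely supported laws of a configuration $\zeta'\in\mathcal D$. Then $\E\,\ee^{\Theta^2/4}\le1/\PP(\mathcal D)$.

\emph{The matrix Efron--Stein inequality} \cite[Theorem 4.2]{PMT}. Let $X(\zeta)$ be a bounded Hermitian matrix of mean zero. Let $X^{(e)}$ be its value after $\zeta_e$ is resampled. Then
\begin{equation}\label{ES}
\E\|X\|_p^p\le(2p)^{p/2}\,\E\Big\|\sum_e\E\big[(X-X^{(e)})^2\,\big|\,\zeta\big]\Big\|_{p/2}^{p/2}.
\end{equation}
For a rectangular matrix we apply this to $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$.

\emph{Gaussian inequalities.} Let $W$ be a white noise on a Hilbert space with orthonormal basis $(\theta_i)$. Write $\partial_h$ for the Malliavin derivative in the direction $h$, and $\mathbb D^{1,2}$ for its usual domain. Let $\xi_i$ be independent standard normal variables, independent of $W$. The inequality of Maurey and Pisier \cite[Theorem 2.2]{Pis} states that, for $X\in(\mathbb D^{1,2})^N$ and any norm on $\mathbb R^N$,
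\begin{equation}\label{pisier}
\E\|X-\E X\|\le2\,\E\Big\|\sum_i\xi_i\partial_{\theta_i}X\Big\| .
\end{equation}
The non-commutative Khintchine inequality \cite{LP} states that $\E\|\sum_i\xi_i\bX(\theta_i)\|_p\le C\sq{\bX}$ whenever all the $\bX(\theta_i)$ are antisymmetric.

\section{Topological considerations}\label{top}

The restrictions of $R$ to finite sets are limits of resistance metrics, and are therefore resistance metrics. So $R$ comes from a resistance form $(\cE,F)$ on $K$ \cite[Section 2.3]{Kig}. The space $F$ is a dense subalgebra of $C(K)$, and we give it the inner product $\cE(f,g)+m(fg)$.

Fix $o\in K$ and put $k_x(y)=\frac12(R(o,x)+R(o,y)-R(x,y))$. Then $\cE(f,k_x)=f(x)-f(o)$, so $1$ and the $k_x$ span a dense subspace of $F$. The edges of $V_n$ have $R_n$-length at most $1/a_n$. Hence $K$ is connected and $F$ is infinite-dimensional.

We say that $f_n\to f$ uniformly if $\max_{V_n}|f_n-f\circ j_n|\to0$, where $j_n:V_n\to K$ is a nearest-point map. The next lemma is an instance of the convergence of Hilbert spaces in the sense of \cite{KS}. The space $H$ is that of \cite{CS}. We write $F_n,H_n$ for the discrete spaces.

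\begin{lemma}\label{spaces}
\begin{enumerate}
\item[(a)] The spaces $F_n$ can be embedded isometrically in $F$ so that every $f\in F$ is a strong limit of elements $f_n\in F_n$. A bounded sequence $f_n\in F_n$ then converges weakly to $f$ if and only if it converges to $f$ uniformly.
\item[(b)] The form $\cE$ is strongly local. Let $\Gamma$ be its energy measure, normalised by $\Gamma(f,g)(K)=\cE(f,g)$. Let $H$ be the Hilbert space generated by the symbols $\phi Df$, for $\phi\in C(K)$ and $f\in F$, with
\[
\ip{\phi Df,\phi'Df'}=\int\phi\phi'\,\mathrm d\Gamma(f,f').
\]
The spaces $H_n$ can be embedded isometrically in $H$ so that $\phi_n^-Df_n\to\phi Df$ strongly whenever $f_n\to f$ strongly and $\phi_n\to\phi$ uniformly.
\item[(c)] The following operators, and their adjoints, converge strongly to their analogues on $K$: the gradient $D$; multiplication on $H_n$ by $\phi_n^-+o(1)$; the operator $\iota^*\phi_n\iota$; and multiplication on $F_n$ by a strongly convergent $g_n$. Moreover $\iota^*\phi_n\to\iota^*\phi$ strongly, and $\gamma_{x_n}\to\gamma_x$ strongly if $x_n\to x$.
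\item[(d)] If $\theta_n\in H_n$ converges strongly, then $\max_e|\theta_n(e)|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a dense sequence of distinct points $x_i\neq o$, and approximate these points and $o$ by vertices. The discrete versions of $1,k_{x_1},k_{x_2},\dots$ converge uniformly, and their Gram matrices converge. The Gram--Schmidt procedure gives orthonormal bases $(f_i^n)$ of $F_n$ and $(f_i)$ of $F$, and we identify $f_i^n$ with $f_i$.

A bounded sequence is uniformly bounded and equicontinuous. Suppose that a subsequence has uniform limit $f$ and weak limit $f'$, and put $d=f-f'$. Testing against $1$ and $k_x$ gives
\[
m(d)=0,\qquad d(x)-d(o)=-m(dk_x).
\]
The kernel $k_x(y)$ is positive semidefinite. So multiplying by $d(x)$ and integrating gives $m(d^2)\le0$. Thus $f=f'$, which proves (a).

(b) Let $f$ and $g$ have disjoint supports, and let $f_n\to f$ strongly. Replace $f_n$ by $\operatorname{sgn}(f_n)(|f_n|-\delta_n)_+$, where $\delta_n\to0$ exceeds the uniform error. This does not increase the norm, so the convergence remains strong by (a). Do the same for $g$. For large $n$ no edge meets both supports, and so $\cE(f,g)=0$. Since $\cE(1,\cdot)=0$, the form is strongly local. In particular $D$ obeys the Leibniz and chain rules \cite[Section 3.2]{FOT}.

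Both on $V_n$ and on $K$ we have
\begin{equation}\label{polar}
2\ip{\bar\phi Df,Dg}=\cE(f,g\phi)+\cE(g,f\phi)-\cE(fg,\phi).
\end{equation}
By (a), products of strongly convergent sequences converge weakly. So the right side converges along strongly convergent $f_n,g_n,\phi_n$. By approximation, the left side converges when $\phi_n$ converges only uniformly. The same is true with $\phi_n^\pm$ in place of $\bar\phi_n$, because the edges shrink. A second Gram--Schmidt procedure now gives the embedding.

(c) The statements about $D$ and about multiplication on $H_n$ follow from (b). A bounded sequence converges strongly if its inner products with all weakly convergent sequences converge accordingly. Together with (a), this handles $\iota^*\phi_n$, $\iota^*\phi_n\iota$, $\gamma_{x_n}$ and the adjoint of multiplication by $g_n$.

If $f_n$ and $g_n$ converge strongly, then $\|f_ng_n\|\to\|fg\|$ by \eqref{leib} and (b). So the product converges strongly. Consequently \eqref{polar} passes to the limit even if $g_n$ converges only weakly. Thus $D$ preserves weak convergence, which means that $D^*$ converges strongly.

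(d) A unit current has intensity at most one on each edge, so $|D_ek_x|\le a_n^{-1/2}$. The forms $\phi Dk_x$ span a dense subspace of $H$.
\end{proof}

The volume bound passes to $K$. Hence \eqref{leib}--\eqref{dudley} and Lemma \ref{square} hold on $K$ with the same proofs, where now $g^\pm=\bar g=g$ and $\nabla g=0$.

\section{Random walk in random environment on networks}\label{rwre}

This section is deterministic. For positive rates $q$, let $L_qf(x)=\sum_{e^-=x}q_e\nabla_ef$. The density $\pi>0$ is the unique solution of
\begin{equation}\label{flow}
\sum_ez_e\nabla_ef=m((\pi-1)f)\quad\text{for all }f,\qquad z=\pi^-q .
\end{equation}
In particular $m(\pi)=m(1)$. We call $s=(\pi,z)$ a \emph{state}. Equation \eqref{flow} is affine in $s$, and each positive solution is the state of the rates $z/\pi^-$. So the states form a convex set. A state is \emph{elliptic} if $c/2\le q\le2c$. We put $\Psi=\max(\|\pi\|_\infty,\|1/\pi\|_\infty)$.

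Define
\[
Z(f,g)=\sum_x\pi(x)g(x)\big(m(x)f(x)-L_qf(x)\big)=m(\pi fg)-\sum_ez_eg_e^-\nabla_ef .
\]
Then \eqref{flow} reads $Z(f,1)=m(f)$. Apply it to $fg$, and use $\nabla(fg)=g^-\nabla f+f^-\nabla g+\nabla f\nabla g$. This identifies the symmetric part of $Z$:
\begin{equation}\label{split}
Z=S+A,\qquad S(f,g)=\ip{wDf,Dg}+m\big(\tfrac{\pi+1}2fg\big),\qquad w=z/c,\qquad A^*=-A .
\end{equation}
The operator $A$ is a linear function of $s$. For an elliptic state,
\begin{equation}\label{coercive}
Z(f,f)\ge\|f\|^2/(2\Psi).
\end{equation}
For $\eta\in H$, let $v=\bv_s(\eta)\in F$ be the solution of
\begin{equation}\label{veq}
Z(f,v)=\ip{\eta,Df}\quad\text{for all }f\in F ,
\end{equation}
and let
\begin{equation}\label{B1}
\bB_s(\eta)(f,g)=A(f,vg)+\ip{wDv,g^+Df}+\tfrac12m(fgv)-\ip{\eta,\bar gDf}.
\end{equation}

\begin{lemma}\label{perturb}
Let $s$ and $\hat s$ be the states of $q$ and $\hat q=q+\sqrt{c/2}\,h$. Put $\rho=\hat\pi/\pi$ and $\eta=\hat\pi^-h$. Then
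\begin{equation}\label{shift}
\hat Z(f,g)=Z(f,\rho g)-\ip{\eta,g^-Df},\qquad \rho-1=\bv_s(\eta),\qquad\hat A-A=\bB_s(\eta).
\end{equation}
Every $\bB_s(\eta)$ is antisymmetric. If $s$ is elliptic, then $\|\bv_s\|\le2\Psi$ and $\sq{\bB_s}\le C\Psi^2(\eps\|A\|_p+\tau)$.
\end{lemma}

\begin{proof}
The first identity follows from $\hat z=\rho^-z+\sqrt{c/2}\,\eta$. Taking $g=1$ in it gives the second. With $v=\rho-1$, we have
\begin{align*}
S(f,vg)&=\ip{wDf,v^-Dg+g^+Dv}+m\big(\tfrac{\pi+1}2fgv\big),\\
(\hat S-S)(f,g)&=\ip{wv^-Df,Dg}+\tfrac12\ip{\eta,\nabla g\,Df}+\tfrac12m(\pi fgv).
\end{align*}
Substituting these in $\hat A-A=(\hat Z-Z)-(\hat S-S)$ gives the third identity. Changing one rate at a time shows that $\bB_s$ is antisymmetric on a basis of $H$.

The bound on $\bv_s$ follows from \eqref{coercive}. Now test \eqref{veq} against $P(f,g)$ and subtract the result from \eqref{B1}. This gives
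\begin{equation}\label{B2}
\begin{split}
\bB_s(\eta)(f,g)={}&A(f,vg)-A(P(f,g),v)+\ip{wDv-\eta,T(f,g)}\\
&+\tfrac12m(fgv)-m\big(\tfrac{\pi+1}2P(f,g)v\big)+\tfrac12\ip{wDv,\nabla g\,Df}.
\end{split}
\end{equation}
Lemma \ref{square} applies to each term.
\end{proof}

Let $\mathcal G$ be the set of elliptic states with $\frac12\le\pi\le2$. It is convex. In the next lemma $h$ may be large, and no bound on $\hat\pi$ is assumed.

\begin{lemma}\label{entropy}
In the setting of Lemma \ref{perturb}, suppose that $s\in\mathcal G$ and that $\hat s$ is elliptic. Then $\|\log\rho\|\le8\|h\|$.
\end{lemma}

\begin{proof}
Let $u=\log\rho$ and $\chi(t)=\ee^t-1-t$. Equation \eqref{flow} for $\hat s$ with $f=\ee^{-u}$, and for $s$ with $f=u$, gives
\[
\sum_e\pi^-_e\hat q_e(\ee^{-\nabla_eu}-1)=m(1-\ee^{-u}),\qquad \sum_e\pi^-_e\hat q_e\nabla_eu=m((\pi-1)u)+\ip{\pi^-h,Du}.
\]
Add these identities, and use $m(\pi\ee^u)=m(\pi)$. We obtain
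\begin{equation}\label{ent}
\sum_e\pi^-_e\hat q_e\,\chi(-\nabla_eu)+m\big(\chi(-u)+\pi\chi(u)\big)=\ip{\pi^-h,Du}.
\end{equation}
Now $\chi\ge0$, $\chi(t)+\chi(-t)\ge t^2$ and $\pi^-\hat q\ge c/4$. Pairing opposite edges shows that the left side is at least $\|u\|^2/4$. The right side is at most $2\|h\|\|u\|$.
\end{proof}

\begin{lemma}\label{oneedge}
If $q$ and $\hat q$ differ only at $e$, then $|\pi(e^-)/\hat\pi(e^-)-1|\le|\hat q_e-q_e|/q_e$.
\end{lemma}

\begin{proof}
Let $x=e^-$, and let $f$ solve $mf-L_qf=\mathbf 1_x$. Then $f\ge0$ and $f$ is maximal at $x$. So the equation at $x$ gives $q_e|\nabla_ef|\le1$. For this $f$, \eqref{veq} reads $\hat\pi(x)-\pi(x)=\hat\pi(x)(\hat q_e-q_e)\nabla_ef$.
\end{proof}

\section{Centring and a priori estimates}\label{centre}

Let $b$ be a $\lambda$-centring. Taking expectations in \eqref{flow} and in the definition of $Z$ gives
\begin{equation}\label{means}
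\E\pi=1,\qquad\E A=0,\qquad b_e^{-1}=1+\sigma(2c_e)^{-1/2}\,\E[\pi(e^-)\zeta_e].
\end{equation}
Hence $|b_e^{-1}-1|\le\delta_n:=\sigma M(2a_n)^{-1/2}$, and $q_e/c_e\to1$ uniformly. We assume that $\delta_n\le\frac13$, so that the random state $s$ is always elliptic.

\begin{lemma}\label{convex}
Let $\mathcal C\subset\mathcal G$ be convex, with $\PP(s\in\mathcal C)\ge\frac14$. There is a random variable $\Theta$ with $\E\,\ee^{\Theta^2/4}\le4$ that has the following property. In every realisation there is a state $\tilde s\in\mathcal C$ whose rates satisfy $q=\tilde q+\sqrt{c/2}\,h$ with $\|h\|\le C\Theta$.
\end{lemma}

\begin{proof}
Apply Talagrand's inequality to $\{s\in\mathcal C\}$, and let $\nu$ attain the minimum. Put $\tilde s=\int s(\zeta')\,\mathrm d\nu$, which lies in $\mathcal C$. Its rates are
\[
\tilde q_e=\frac{\int\pi'(e^-)q'_e\,\mathrm d\nu}{\int\pi'(e^-)\,\mathrm d\nu}.
\]
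Since $\frac12\le\pi'\le2$, we get $|\tilde q_e-q_e|\le C\sqrt{c_e}\,\nu(\zeta'_e\ne\zeta_e)$.
\end{proof}

\begin{proposition}\label{pibound}
For every $\lambda$-centring,
\[
\|\log\pi(x)\|_{\psi_2}\le C\eps,\qquad\|\log\pi(x)-\log\pi(y)\|_{\psi_2}\le C\|\gamma_x-\gamma_y\| .
\]
Consequently $\E\Psi^k\le C_k$ for every $k$, and $\PP(\Psi\le\frac32)\ge\frac9{10}$ if $\lambda_0$ is large. The same constants work when $\sigma$ is replaced by $t\sigma$, for any $t\in[0,1]$.
\end{proposition}

\begin{proof}
Let $r$ be a median of $\log\pi(x)$ conditionally on $s\in\mathcal G$. The two sets $\mathcal G\cap\{\pi(x)\le\ee^r\}$ and $\mathcal G\cap\{\pi(x)\ge\ee^r\}$ are convex and have probability at least $\frac14$. So Lemmas \ref{convex} and \ref{entropy}, together with \eqref{eps}, give $\|\log\pi(x)-r\|_{\psi_2}\le C\eps$. Since $\E\pi(x)=1$, it follows that $|r|\le C\eps$.

Next let $d=\|\gamma_x-\gamma_y\|\le1$, and let $r$ be a conditional median of $\log(\pi(x)/\pi(y))$. The conditions $\pi(x)\le\ee^r\pi(y)$ and $\pi(x)\ge\ee^r\pi(y)$ are again convex. Hence $X=\log(\pi(x)/\pi(y))-r$ satisfies $\|X\|_{\psi_2}\le Cd$. We have
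\[
\ee^{-r}=\E[\pi(y)\ee^X],\qquad\E\pi(y)=1,\qquad\E\pi(y)^2\le C.
\]
The inequalities of Jensen and Cauchy--Schwarz give $\ee^{-Cd}\le\ee^{-r}\le1+Cd$. This proves the second estimate. The consequences follow from \eqref{dudley}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Consider the pairs $(b,t)$ with $|b_e^{-1}-1|\le\delta_n$ for all $e$ and $t\in[0,1]$. They form a cube. To such a pair associate the rates \eqref{rates} with $t\sigma$ in place of $\sigma$. Let $\vartheta$ be a continuous function with $\mathbf 1_{[0,3/2]}\le\vartheta\le\mathbf 1_{[0,2]}$ on $[0,\infty)$. The map
\[
b_e\mapsto\frac{\E\pi(e^-)}{\E\big[\pi(e^-)\big(1+t\sigma(2c_e)^{-1/2}\zeta_e\big)\big]},\qquad t\mapsto0\vee\Big(\big(t+\E\vartheta(\Psi)-\tfrac34\big)\wedge1\Big)
\]
is continuous and preserves the cube. By Brouwer's theorem it has a fixed point.

At the fixed point, $\E z_e=c_e\E\pi(e^-)$. So $\E\pi$ solves \eqref{flow} for the rates $c$. Hence $\E\pi=1$ and $\E z=c$.

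If $t=0$, then $b=1$ and $\Psi=1$, and $t$ is mapped to $\frac14$, a contradiction. If $0<t<1$, then $\E\vartheta(\Psi)=\frac34$, so $b$ is a centring at strength $t\sigma$. Proposition \ref{pibound} then gives $\E\vartheta(\Psi)\ge\frac9{10}$, again a contradiction. Therefore $t=1$ and $\E\vartheta(\Psi)\ge\frac34$, so $b$ is a centring.

Finally, Lemma \ref{oneedge} shows that resampling $\zeta_e$ gives
\begin{equation}\label{resample}
\pi^{(e)}(e^-)=\pi(e^-)\big(1+O(c_e^{-1/2})\big).
\end{equation}
The left side is independent of $\zeta_e$. So $|\E[\pi(e^-)\zeta_e]|\le Cc_e^{-1/2}$, and \eqref{means} gives $|b_e-1|\le C/c_e$.
\end{proof}

\begin{proposition}\label{Abound}
Let $Q^r$ be the orthogonal projection onto $F^r$. If $\lambda_0$ is large, then for every $\lambda$-centring, every $k\ge1$ and every $f\in F$,
\[
\E\|A\|_p^k\le C_k\tau^k,\qquad\E\|Q^rAf\|\le C\sqrt r\,\|f\| .
\]
\end{proposition}

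\begin{proof}
We treat two cases together. In the first, $X(s)=A$ and $\delta=\tau$. In the second, $X(s)$ is the column vector $Q^rAf$ and $\delta=\sqrt r\|f\|$. Put $N=\|X\|_p$. In both cases $X$ is linear in $s$ and has mean zero. By Lemma \ref{perturb}, $X(\hat s)-X(s)=\bX_s(\eta)$ for a linear map $\bX_s$. We claim that, for every elliptic state,
\begin{equation}\label{self}
\sq{\bX_s}+\sq{\bX_s^*}\le C\Psi^2(\eps N+\delta).
\end{equation}

In the first case this is Lemma \ref{perturb}. In the second case both norms are bounded by the Hilbert--Schmidt norm of \eqref{B1}, as a form in $(g,\eta)\in F^r\times H$. Since $F^r$ is an ideal, $A(f,vg)=\ip{Q^rAf,vg}$. By Lemma \ref{square}(a), this term contributes at most $C\Psi\eps N$. By \eqref{net}, the other three terms contribute at most $C\Psi^2\delta$. This proves \eqref{self}.

The set $\mathcal G\cap\{N\le4\E N\}$ is convex and has probability at least $\frac14$. Take $\tilde s$ from Lemma \ref{convex}, and apply \eqref{self} at $\tilde s$. This gives $N\le4\E N+C(\E N+\delta)\Psi\Theta$. Hence
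\begin{equation}\label{reverse}
\|N\|_{L^k}\le C_k(\E N+\delta).
\end{equation}

On the other hand, $X^{(e)}-X=\eta_e\bX_s(\mathbf 1_e)$, where $|\eta_e|\le C\Psi$ by \eqref{resample}. So \eqref{ES}, \eqref{self}, H\"older's inequality and \eqref{reverse} give
\[
\E N\le C\|\Psi^3(\eps N+\delta)\|_{L^p}\le C\eps\,\E N+C\delta .
\]
Since $\E N<\infty$, we obtain $\E N\le C\delta$ when $\eps$ is small. Now use \eqref{reverse} again.
\end{proof}

\section{The scaling limit}\label{limit}

On $K$, a \emph{state} is a pair $s=(\pi,A)$, where $\pi\in C(K)$ is positive and $A\in S_p(F)$ is antisymmetric. We define $Z$, $\bv_s$ and $\bB_s$ by \eqref{split}, \eqref{veq} and \eqref{B1}, with $w=\pi$. Then \eqref{coercive}, \eqref{B2} and the bounds of Lemma \ref{perturb} remain valid. Put
\[
Z^0(f,g)=Z(f,g)-m(\pi fg).
\]

\subsection{Subsequential limits}

\begin{proposition}\label{tight}
Every subsequence has a further subsequence along which the environments can be coupled so that the following holds. Almost surely, $\pi_n\to\pi$ uniformly and $A_n\to A$ strongly, where $s=(\pi,A)$ is a random state. Also $W_n(\theta_n)\to W(\theta)$ in probability whenever $\theta_n\to\theta$ strongly, where $W$ is a white noise on $H$. Moreover:
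\begin{enumerate}
\item[(a)] $\E\pi=1$, $\E A=0$, $\E\Psi^k\le C_k$, $\E\|A\|_p^k\le C_k\tau^k$ and $\PP(\Psi\le2)\ge\frac9{10}$.
\item[(b)] $Z_n$, $Z_n^{-1}$ and their adjoints converge strongly to their analogues for $s$.
\item[(c)] $Z(f,1)=m(f)$ and $m(\pi)=m(1)$. For smooth $\Phi$ and $f,g\in F$,
\begin{equation}\label{chain}
Z^0(\Phi(f),g)=Z^0(f,\Phi'(f)g)-\int\pi g\,\Phi''(f)\,\mathrm d\Gamma(f,f).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{spaces}(d) and Lindeberg's theorem, $W_n$ converges in law to $W$. Pass to a subsequence along which, for each $l$, the $2^{-l}$-separated sets defining $F_n^{2^{-l}}$ converge. By \eqref{dudley} and Propositions \ref{pibound} and \ref{Abound}, the variables
\[
\Psi_n+\|A_n\|_p+\sum_{l\ge1}l\Big(\max_{R_n(x,y)\le2^{-l}}\Big|\log\frac{\pi_n(x)}{\pi_n(y)}\Big|+\sum_i2^{-i}\|Q_n^{2^{-l}}A_nf_i^n\|\Big)
\]
have bounded expectation. Apply Skorohod's representation to these variables, jointly with the coordinates of $W_n$, the matrix entries of $A_n$, and the values of $\pi_n$ near a countable dense set.

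The displayed variables are then almost surely bounded. So $\pi_n$ converges uniformly to a positive function, and $A_n$ converges weakly to some $A\in S_p$. For $r=2^{-l}$, the range of $1-Q_n^r$ is spanned by a fixed number of vectors $\gamma_x$. These converge strongly to linearly independent limits. Hence $(1-Q_n^r)A_nf_i^n$ converges strongly. The remainder $Q_n^rA_nf_i^n$ is $O(1/l)$ uniformly in $n$. Thus $A_n\to A$ strongly.

Part (a) follows from uniform integrability and Fatou's lemma. Since $w_n=\pi_n^-(1+o(1))$, part (b) follows from Lemma \ref{spaces}(c) and \eqref{coercive}.

The first two identities in (c) pass to the limit directly. For \eqref{chain}, take strongly convergent $f_n$ and $g_n$. Since $\max_e|\nabla_ef_n|\to0$, Taylor's formula gives
\[
Z_n^0(\Phi(f_n),g_n)=Z_n^0(f_n,\Phi'(f_n)g_n)-\ip{w_ng_n^-\Phi''(f_n^-)Df_n,Df_n}+o(1).
\]
In each occurrence of $Z_n^0$, one argument converges strongly and the other weakly. So (b) allows us to take the limit.
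\end{proof}

We next show that no randomness other than $W$ survives in the limit. The passage from multilinear forms to Wiener chaos is standard; compare \cite{CSZ}.

\begin{proposition}\label{malliavin}
The state $s$ is a measurable function of $W$. The variables $\pi(x)$ and $A(f,g)$ belong to $\mathbb D^{1,2}$, and
\begin{equation}\label{meq}
\partial_h\pi=\pi\,\bv_s(\sigma\pi h),\qquad\partial_hA=\bB_s(\sigma\pi h),\qquad h\in H .
\end{equation}
\end{proposition}

\begin{proof}
Let $X_n$ be $\pi_n(x_n)$ or $A_n(f_n,g_n)$, with convergent arguments, and let $X$ be its limit. By Lemma \ref{perturb}, a change of rates changes $X_n$ by $\ip{U_n,\eta}$. Dropping the index $n$, the vector $U_n$ is respectively
\[
\pi(x)DZ^{-1}\gamma_x\qquad\text{or}\qquad DZ^{-1}\Big(M_g^*Af+D^*(wg^+Df)+\tfrac12\iota^*(fg)\Big)-\bar gDf ,
\]
where $M_g$ is multiplication by $g$ on $F$. By Lemma \ref{spaces}(c) and Proposition \ref{tight}, $Y_n:=\sigma\pi_n^-U_n$ converges strongly, almost surely, to the analogous vector $Y\in H$. By the moment bounds it also converges in $L^2(\PP;H)$. We must show that $X$ is a Wiener functional with derivative $Y$.

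By \eqref{resample}, replacing $\zeta_e$ by $\zeta'_e$ changes $X_n$ by $(1+o(1))(\zeta_e'-\zeta_e)Y_n(e)$, with a deterministic and uniform bound on the error. Let $\E_e$ denote integration over $\zeta_e$, and put $\tilde Y_n(e)=\E_e[\zeta_eX_n]$. It follows that $\tilde Y_n\to Y$ in $L^2$, and that
\begin{equation}\label{multi}
\sum_e\E\big(X_n-\E_eX_n-\zeta_e\tilde Y_n(e)\big)^2\to0 .
\end{equation}

For a symmetric $J\in H_n^{\otimes j}$, let $I_j^n(J)=\sum J(e_1,\dots,e_j)\zeta_{e_1}\cdots\zeta_{e_j}$, where the sum is over distinct edges. Then $\E I_j^n(J)^2\le j!\|J\|^2$. Define $J_j^n(e_1,\dots,e_j)=\E[X_n\zeta_{e_1}\cdots\zeta_{e_j}]/j!$ for distinct edges, and $J_j^n=0$ otherwise. Expand $X_n$ in a product orthonormal basis whose factors begin with $1,\zeta_e$. Then \eqref{multi} shows that
\[
X_n-\E X_n-\sum_{j\ge1}I_j^n(J_j^n)\to0\quad\text{in }L^2 .
\]

For distinct $e_2,\dots,e_j$ and any $e$, we have $j!J_j^n(e,e_2,\dots,e_j)=\E[\tilde Y_n(e)\zeta_{e_2}\cdots\zeta_{e_j}]$. So Bessel's inequality gives, for every orthogonal projection $\Pi$ of $H_n$,
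\[
\sum_jj\cdot j!\,\|(\Pi\otimes1)J_j^n\|^2\le\E\|\Pi\tilde Y_n\|^2 .
\]
Taking $\Pi=1$ shows that the terms of high degree are uniformly small. Next, let $\Pi$ remove the first $k$ basis vectors, and let $n\to\infty$ and then $k\to\infty$. By the symmetry of the kernels, $(J_j^n)_n$ is precompact in $H^{\otimes j}$. Pass to a subsequence along which $J_j^n\to J_j$ for every $j$.

Let $I_j$ denote the multiple Wiener integral, and suppose that $\theta_n\to\theta$. By Newton's identities, $I_j^n(\theta_n^{\otimes j})$ is a fixed polynomial in the power sums $\sum_e(\theta_n(e)\zeta_e)^l$. These converge in probability to $W(\theta)$ for $l=1$, to $\|\theta\|^2$ for $l=2$, and to $0$ for $l\ge3$. So the limit is the Hermite polynomial $I_j(\theta^{\otimes j})$. By polarisation and density, $I_j^n(J_j^n)\to I_j(J_j)$ in probability. Therefore
\[
X=\E X+\sum_jI_j(J_j),\qquad\sum_jj\cdot j!\,\|J_j\|^2<\infty .
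\]
Thus $X\in\mathbb D^{1,2}$. It follows that $s$, and hence $Y$, is a function of $W$.

Finally, for $\theta_n'\to\theta'$, take the limit in
\[
\E\big[\ip{\tilde Y_n,\theta_n'}\,I^n_{j-1}(\theta_n^{\otimes(j-1)})\big]=j!\,\ip{J_j^n,\theta_n'\otimes\theta_n^{\otimes(j-1)}}.
\]
This shows that $Y$ has the same chaos expansion as the derivative of $X$.
\end{proof}

The next lemma says that translating $W$ by $h$ adds the drift $\sigma h\cdot\nabla$ to the generator. This is the sense in which the limit realises \eqref{formal}.

\begin{lemma}\label{cm}
Fix $h\in H$, and write $s=s(W)$, $\hat s=s(W+h)$ and $\rho=\hat\pi/\pi$. Almost surely, $\log\rho\in F$ and \eqref{shift} holds with $\eta=\sigma\hat\pi h$. On the event $\{\Psi\le2\}$ we have $\|\log\rho\|\le8\sigma\|h\|$.
\end{lemma}

\begin{proof}
By Proposition \ref{tight}(a) and the Cameron--Martin theorem, the norms of the derivatives in \eqref{meq} are almost surely integrable along the segment from $W$ to $W+h$. So $s_t=s(W+th)$, $0\le t\le1$, has a version that is absolutely continuous in $C(K)\times S_p$, with these derivatives.

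Put $v_t=\bv_{s_t}(\sigma\pi_th)$ and $u_t=\int_0^tv_{t'}\,\mathrm dt'\in F$. Then $\pi_t=\pi\ee^{u_t}$. By \eqref{split}, \eqref{B1} and the Leibniz rule,
\[
\dot Z_t(f,g)=Z_t(f,v_tg)-\sigma\ip{\pi_th,gDf}.
\]
Hence $Z_t(f,\ee^{-u_t}g)$ has the constant derivative $-\sigma\ip{\pi h,gDf}$. This gives the first identity in \eqref{shift}. The other two follow from it as in Lemma \ref{perturb}.

Now let $u=u_1$. In the first identity take $f=\ee^{-u}$ and $g=1$, and evaluate $Z^0(\ee^{-u},\ee^u)$ by \eqref{chain}. With Proposition \ref{tight}(c), this gives
\[
\int\pi\,\mathrm d\Gamma(u,u)+m\big(\chi(-u)+\pi\chi(u)\big)=\sigma\ip{\pi h,Du}.
\]
This is the analogue of \eqref{ent}, and we conclude as in Lemma \ref{entropy}.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{unique}
Let $s(W)$ and $s'(W)$ be two limits as above, for the same $(K,R,\mu)$, $\sigma$ and $\lambda$. They may come from different networks, laws and centrings. If $\lambda_0$ is large, then $s=s'$ almost surely.
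\end{proposition}

\begin{proof}
Put $\Delta=\|\pi-\pi'\|_\infty+\|A-A'\|_p$ and $\Lambda=\max(\Psi,\Psi')$. Note that $\|Z-Z'\|\le\Delta$. We prove that
\begin{equation}\label{two}
\E\Delta\le C(\sqrt\eps+\tau)\|\Delta\|_{L^2}\qquad\text{and}\qquad\|\Delta\|_{L^2}\le C\,\E\Delta .
\end{equation}
For large $\lambda$, these two inequalities force $\Delta=0$.

\emph{The first inequality.} Let $v=\bv_s(\sigma\pi h)$ and $v'=\bv_{s'}(\sigma\pi'h)$. By \eqref{coercive} and the resolvent identity,
\[
\|v\|+\|v'\|\le C\Lambda^2\|h\|,\qquad\|v-v'\|\le C\Lambda^3\Delta\|h\| .
\]
We have $\partial_h(\pi-\pi')=(\pi-\pi')v+\pi'(v-v')$. So \eqref{dudley}, applied conditionally on $W$, gives
\[
\E\Big[\Big\|\sum_i\xi_i\partial_{\theta_i}(\pi-\pi')\Big\|_\infty\,\Big|\,W\Big]\le C\sqrt\eps\,\Lambda^4\Delta .
\]
Subtract the expressions \eqref{B2} for $s$ and for $s'$ term by term. Lemma \ref{square} gives
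\[
\sq{h\mapsto\partial_h(A-A')}\le C\tau\Lambda^4(1+\|A\|_p)\Delta .
\]
These derivatives are antisymmetric, so the non-commutative Khintchine inequality applies to them.

The difference $s-s'$ has mean zero. Apply \eqref{pisier} to finitely many values of $\pi-\pi'$ and to a finite principal block of $A-A'$, and let both increase. We obtain
\[
\E\Delta\le C(\sqrt\eps+\tau)\,\E\big[\Lambda^4(1+\|A\|_p)\Delta\big].
\]
The Cauchy--Schwarz inequality now gives the first part of \eqref{two}.

\emph{The second inequality.} Let
\[
\mathcal D=\{\Lambda\le2,\ \|A\|_p\le1,\ \|A'\|_p\le1,\ \Delta\le10\,\E\Delta\}.
\]
By Proposition \ref{tight}(a), $\PP(\mathcal D)\ge\frac12$ when $\tau$ is small. We claim that for each $h$, almost surely on $\mathcal D$,
\begin{equation}\label{growth}
\Delta(W+h)\le C\ee^{C\|h\|}\Delta(W).
\end{equation}

Write $L$ for any quantity bounded by $C\ee^{C\|h\|}$. Use the notation of Lemma \ref{cm}, now with $v=\rho-1$ and $v'=\rho'-1$. That lemma and the bound $\|fg\|\le\|f\|\|g\|$ show that $\|v\|$, $\|v'\|$, $\hat\Psi$ and $\hat\Psi'$ are at most $L$. Let $d=v-v'$. Subtracting the equations \eqref{veq} for $v$ and $v'$ gives
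\[
\hat Z(f,d/\rho)=Z(f,d)-\sigma\ip{\pi h,dDf}=(Z'-Z)(f,v')+\sigma\ip{(\pi-\pi')\rho'h,Df}.
\]
Take $f=d/\rho$ and use \eqref{coercive} for $\hat Z$. This gives $\|d/\rho\|\le L\Delta$, and hence $\|d\|\le L\Delta$. Therefore $\|\hat\pi-\hat\pi'\|_\infty\le L\Delta$ and $\|\eta-\eta'\|\le L\Delta$. By \eqref{B2} and Lemma \ref{square}, also $\|\bB_s(\eta)-\bB_{s'}(\eta')\|_p\le L\Delta$. This proves \eqref{growth}.

Let $H_0$ be the rational span of the $\theta_i$, and let
\[
\Theta(W)=\inf\{\|h\|:h\in H_0,\ W-h\in\mathcal D\}.
\]
The truncations $\Theta\wedge N$ are $1$-Lipschitz under translations by $H_0$, and they vanish with probability at least $\frac12$. By Gaussian concentration, $\|\Theta\|_{\psi_2}\le C$. Since $H_0$ is countable, \eqref{growth} gives $\Delta\le C\ee^{C\Theta}\,\E\Delta$ almost surely. This proves the second part of \eqref{two}.
\end{proof}

\subsection{Convergence of the walks}

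\begin{proof}[Proof of Theorem \ref{main}(b)]
We work with the coupling of Proposition \ref{tight}. Let $\mathcal L_n=\mu_n^{-1}L_q$ be the generator of the walk. Its resolvent is $(\lambda-\mathcal L_n)^{-1}\phi=\lambda^{-1}Z_n^{-1}\iota^*(\pi_n\phi)$. For $\phi\in C(K)$, define $G\phi=\lambda^{-1}Z^{-1}\iota^*(\pi\phi)$, so that
\begin{equation}\label{resolvent}
Z(G\phi,g)=\mu(\pi\phi g),\qquad g\in F .
\end{equation}
If $\phi_n\to\phi$ uniformly, then $(\lambda-\mathcal L_n)^{-1}\phi_n\to G\phi$ strongly, and hence uniformly.

Since $\mu$ has full support and $F$ is dense in $C(K)$, the operator $G$ is injective. Its range is dense in $F$, and so in $C(K)$. Put $\mathcal L=\lambda-G^{-1}$. Every pair $(f,\mathcal Lf)$ is a uniform limit of pairs $(f_n,\mathcal L_nf_n)$. Hence $\mathcal L$ is dissipative. By the Hille--Yosida theorem it generates a strongly continuous contraction semigroup on $C(K)$.

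This convergence of generators implies uniform convergence of the semigroups \cite[Theorem 1.6.1]{EK}. So the limiting semigroup is positive and conservative. Uniform convergence to a Feller semigroup implies convergence of the processes in Skorohod space \cite[Theorem 4.2.11]{EK}, from any $x_n\to x$. The limit has continuous paths, because the jumps have size at most $1/a_n$.

The limiting process is a function of $s$. By Propositions \ref{malliavin} and \ref{unique}, $s$ is the same function of $W$ along every subsequence and for every model. This completes the proof.
\end{proof}

\section{Examples}\label{examples}

\subsection{Trees and spaces with cycles}

\begin{lemma}\label{invariant}
Almost surely, $P^W$ has a unique invariant probability measure. It equals $\pi\psi\mu$ for a strictly positive $\psi\in F$. The diffusion is reversible if and only if the form $Z^0(f,\psi g)$ is symmetric, and in that case
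\begin{equation}\label{rev}
Z^0(f,\psi g)=\int\pi\psi\,\mathrm d\Gamma(f,g),\qquad f,g\in F .
\end{equation}
\end{lemma}

\begin{proof}
An invariant probability measure $\nu$ exists by compactness. Define $\psi\in F$ by $Z(f,\psi)=\lambda\nu(f)$ for all $f\in F$. Taking $f=G\phi$ and using \eqref{resolvent} gives $\nu=\pi\psi\mu$. Hence $\psi\ge0$ and $Z^0(\cdot,\psi)=0$.

Consider any $\psi\ge0$ in $F$ with $Z^0(\cdot,\psi)=0$. For $\delta>0$, let $\ell=\log(\psi+\delta)$. Apply \eqref{chain} to $f=\psi$ twice: first with $\Phi(t)=-1/(t+\delta)$ and $g=\psi$, and then with $\Phi(t)=\log(t+\delta)+\delta/(t+\delta)$ and $g=1$. Subtracting gives
\[
\int\pi\,\mathrm d\Gamma(\ell,\ell)=m\Big((\pi-1)\Big(\ell+\frac\delta{\psi+\delta}\Big)\Big).
\]
Now $m(\pi-1)=0$ and $(\operatorname{osc}\ell)^2\le\operatorname{diam}(K)\,\cE(\ell,\ell)$. So the oscillation of $\ell$ stays bounded as $\delta\to0$. Thus $\psi$ is strictly positive or identically zero. Applying this to $\psi-\min(\psi/\psi')\,\psi'$, for two invariant measures, proves uniqueness.

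For $f$ in the domain of $\mathcal L$, which is dense in $F$, we have $Z^0(f,\psi g)=-\nu(g\mathcal Lf)$. This gives the criterion for reversibility. Finally, \eqref{chain} with $\Phi(t)=t^2$ and $g=\psi$ gives $Z^0(f,\psi f)=\int\pi\psi\,\mathrm d\Gamma(f,f)$, and \eqref{rev} follows by polarisation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{props}]
We use the following consequence of the Cameron--Martin theorem. If an event has positive probability and $h\in H$, then for small $t\neq0$ it holds at both $W$ and $W+th$ with positive probability.

(a) The semigroup determines $\pi$ through $\mu(\pi\phi)=\lambda\mu(G\phi)$, and then $Z$ through \eqref{resolvent}. Suppose that it is the same at $W$ and at $W+h$. Lemma \ref{cm} gives $\ip{\pi h,gDf}=0$ for all $f$ and $g$, so $h=0$. Hence there is no atom.

(b) Let $\nu_n=\pi_n\psi_n\mu_n$ be the reversible probability measure of the walk. Then $Z_n(f,\psi_n)=\lambda\nu_n(f)$. Limit points of $\nu_n$ are invariant for $P^W$, so $\nu_n\to\nu$ by Lemma \ref{invariant}. By Lemma \ref{spaces}(a) and Proposition \ref{tight}(b), $\psi_n\to\psi$ strongly. The symmetry of $Z_n^0(f,\psi_ng)$ passes to the limit, so \eqref{rev} holds.

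It remains to identify $\pi\psi$. Let $\bar e$ denote the reversal of $e$, and let $x_n\to x$ and $o_n\to o$. Summing over the path from $o_n$ to $x_n$, detailed balance and a Taylor expansion give
\[
\log\frac{(\pi_n\psi_n)(x_n)}{(\pi_n\psi_n)(o_n)}=\sum_e\log\frac{q_e}{q_{\bar e}}=\sum_e\log\frac{b_e}{b_{\bar e}}+\sigma W_n(Dk_{x_n})+o_{\PP}(1).
\]
Indeed, the quadratic terms have mean zero and total variance $O(1/a_n)$, and the remainders sum to $O(a_n^{-1/2})$. The last sum is deterministic, and all the other terms converge in probability. Hence $\log(\pi\psi)=\sigma\phi+d$ up to a random additive constant, where $\phi(x)=W(Dk_x)$ and $d$ is deterministic. The field $\phi$ has covariance $k_x(y)$, so it is the Gaussian free field. It has a continuous version, so $d$ is continuous.

(c) Suppose that the diffusion is reversible at $W$ and at $W+h$. Put $r=\hat\pi\hat\psi/(\pi\psi)\in F$. Substituting \eqref{rev} on both sides of the first identity in \eqref{shift} gives
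\[
\ip{\pi\psi(Dr-\sigma rh),gDf}=0\quad\text{for all }f,g\in F .
\]
Thus $\sigma h=D\log r$. It therefore suffices to find an $h\in H$ that is not a gradient.

By approximation, there is a map $\omega=f+ig$ to the unit circle, with $f,g\in F$, that is not null-homotopic. Let $h=fDg-gDf$, so that $D\omega=i\omega h$. If $h=D\phi$ for some $\phi\in F$, then $\ee^{-i\phi}\omega$ has zero energy and is constant. This would make $\omega$ null-homotopic.
\end{proof}

\subsection{Symmetric disorder without centring}

\begin{proof}[Proof of Theorem \ref{ratchet}]
For an integer $a\ge2$, take junctions $0,1,\dots,a^3$. Join each pair of consecutive junctions by $a^2$ disjoint paths of length two. On each path, give the left edge conductance $c_1=a$ and the right edge conductance $c_2=2a$. Let $\mu$ be uniform.

Consecutive junctions are at resistance $3/(2a^3)$, every vertex is within $1/a$ of a junction, and there are at most $a^6$ vertices. So Assumption \ref{A1} holds as $a\to\infty$, with $K=[0,\frac32]$ and $\kappa=6$.

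Observed at the junctions, the walk has the jump chain of a birth and death process. Write $r_i^+$ and $r_i^-$ for its weights from $i$ to $i+1$ and from $i+1$ to $i$. The pairs $(r_i^+,r_i^-)$ are i.i.d. Each is a sum of $a^2$ independent contributions, one from each path, of size $2a/3+O(\sqrt a)$.

The rates out of the midpoint of a path are $c_j+X_j$ for $j=1,2$, where $X_j=\pm\sigma\sqrt{c_j/2}$. Hence the contribution of one path to $\E r_i^+-\E r_i^-$ is
\[
\E\,\frac{c_1X_2-c_2X_1}{3a+X_1+X_2}=\sum_{j\ge0}\frac{(-1)^j}{(3a)^{j+1}}\,\E\big[(c_1X_2-c_2X_1)(X_1+X_2)^j\big].
\]
The terms with $j$ even vanish, and so does the term $j=1$. For $j=3$ the expectation equals $\frac12\sigma^4c_1c_2(c_1-c_2)=-\sigma^4a^3$. So the sum is $\sigma^4/(81a)+O(a^{-2})$.

The variables $r_i^\pm/\E r_i^\pm$ are uniformly close to $1$ and have variance $O(a^{-3})$. Therefore
\[
\E\log\frac{r_i^+}{r_i^-}=\frac{\sigma^4}{54a^2}+O(a^{-3}),\qquad\operatorname{Var}\log\frac{r_i^+}{r_i^-}=O(a^{-3}).
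\]
By Kolmogorov's inequality, the $i$-th increment of the scale function of the chain is proportional to
\[
\exp\Big(-\frac{\sigma^4i}{54a^2}+O_{\PP}(1)\Big),
\]
uniformly in $i\le a^3$. Hence, for any $\delta'>0$, the quenched probability of moving $\delta'a^3$ junctions to the left of the starting point before reaching the right end is at most $O_{\PP}(1)\,\ee^{-\sigma^4\delta'a/54}$. This tends to $0$ in probability.
\end{proof}

\end{document}
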